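\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{A short proof of the reachability theorem for long tapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite time Turing machine with a long tape and no ordinal parameters may be unable to halt on some of its cells. Carl, Rin and Schlicht characterized the least tape length $\delta$ at which this happens in terms of gaps in the writable ordinals, loss of writability strength, the effect of parameters, and cardinals in levels of $L$.

We give a short, self-contained proof of all their characterizations. It uses no admissibility, no elementary substructures and no acceptability of the $L$-hierarchy. The effect of parameters is explained by ordering programs by the time at which they were last active. All conditions except those on regularity and being a cardinal turn out to be equivalent at every multiplicatively closed tape length.
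\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

An infinite time Turing machine \cite{HL} executes an ordinary Turing program through transfinite time. Rin \cite{Rin} studied the model $T_\alpha$ whose tapes have ordinal length $\alpha$ and whose programs receive no ordinal parameters. Such a program may have no way to single out a given cell, and Rin asked for the least tape length at which some cell is not a halting position. The following theorem \cite[Theorem~1.1]{CRS} answers this. The notation is explained in Section~\ref{setting}; a hat indicates that parameters are allowed.

\begin{thm}[Carl, Rin and Schlicht]\label{main}
The least tape length $\alpha>\omega$ satisfying any one of the following conditions, in any of its variants, is the same ordinal $\delta$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{a} Some cell is not $T_\alpha$-reachable (not $T_\alpha$-eventually reachable).
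\item\label{b} The $T_\alpha$-writable ($T_\alpha$-eventually writable) ordinals have a gap.
\item\label{c} There are $\omega\leq\mu\leq\nu<\alpha$ and a subset of $\mu$ that is $T_\nu$-writable but not $T_\alpha$-writable.
\item\label{d} $\lambda_\alpha<\hat\lambda_\alpha$.
\item\label{e} $\zeta_\alpha<\hat\zeta_\alpha$.
\item\label{f} $\alpha$ is uncountable in $L_{\lambda_\alpha}$.
\item\label{g} $\alpha$ is regular in $L_{\lambda_\alpha}$.
\item\label{h} $\alpha$ is a cardinal in $L_{\lambda_\alpha}$.
\item\label{i} Any of \ref{f}--\ref{h}, with $\hat\lambda_\alpha$, $\zeta_\alpha$, $\hat\zeta_\alpha$ or $\hat\Sigma_\alpha=\Sigma_\alpha$ in place of $\lambda_\alpha$.
\end{enumerate}
\end{thm}

The original proof first develops a structure theory for these ordinals. It identifies four of them with suprema of halting or stabilization times, shows that $\hat\lambda_\alpha$ is admissible and $\hat\zeta_\alpha$ is $\Sigma_2$-regular, and extends Welch's theorem $L_\lambda\prec_{\Sigma_1}L_\zeta\prec_{\Sigma_2}L_\Sigma$ to long tapes. For \ref{d} and \ref{e} it also uses the acceptability of the $L$-hierarchy.

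The closest later work is by Welch \cite[Theorem~3.1 and Corollary~3.4]{W20}, who simplified the part on reachability. For primitive recursively closed $\alpha$, he shows directly that all cells are reachable if and only if a well-order of $\omega$ of type $\alpha$ appears in some computation, and he characterizes this by the countability of $\alpha$ in a level of $L$.

We take Welch's condition as the centre of the proof and compare all of \ref{a}--\ref{i} with it. One late configuration of the universal program settles all four variants of \ref{a} and \ref{b}, and the least unreachable cell is itself a witness to \ref{c}. The main change concerns \ref{d} and \ref{e}. If programs are listed by the time of their last activity, then those that settle down eventually form an initial segment of the list. The length of this segment is a single parameter that separates them from the others.

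Of the structure theory, we need only that halting times lie below $\lambda_\alpha$. This is used once, and we prove it in full by the looping argument of \cite{W00}. The only set theory needed is the definition of $L$.

Section~\ref{tools} contains three lemmas, from which Theorem~\ref{main} is derived in Sections~\ref{local}--\ref{parameters}. Section~\ref{lower} recovers the lower bound for $\delta$ from \cite{CRS}. Section~\ref{questions} determines which of the conditions are equivalent at all tape lengths.

\subsection{The setting}\label{setting}

We use the model of \cite{CRS}. A \emph{tape length} is an infinite multiplicatively closed ordinal $\alpha$. By G\"odel pairing, finite strings of ordinals below $\alpha$ are coded by ordinals below $\alpha$, and a tape can hold a binary relation on $\alpha$ or an $\alpha$-sequence of subsets of $\alpha$.

The machine $T_\alpha$ has input, work and output tapes of length $\alpha$. Successor steps follow a Turing program, and a head that moves left from a limit cell goes to $0$. At limit times, cell contents, head positions and the state take their inferior limits, and a head whose inferior limit is $\alpha$ goes to $0$. (A designated limit state would serve equally well.) A halted machine keeps its last configuration. The machine $\hat T_\alpha$ may in addition start with finitely many marked cells, its \emph{parameters}.

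Consider runs on empty input. A subset of $\alpha$ is \emph{writable} if it is the output of a halting run, \emph{eventually writable} if the output of some run stabilizes at it, and \emph{accidentally writable} if it is the output of some run at some time. A cell is \emph{reachable} if some run halts with the output head on it, and \emph{eventually reachable} if the output head of some run stabilizes on it. Without a prefix, these words refer to $T_\alpha$. In \cite{CRS}, a run writing a subset of $\mu<\alpha$ is also asked to halt on cell $\mu$. Our proof for \ref{c} works with or without this requirement.

A \emph{code} is a reflexive well-order $w$ of a subset of $\alpha$, and $|w|$ is its order type. Where a code is expected, any other set is treated as the empty code. An ordinal is writable, eventually writable or accidentally writable if it has such a code. The suprema of these three sets of ordinals are $\lambda_\alpha$, $\zeta_\alpha$ and $\Sigma_\alpha$, and those for $\hat T_\alpha$ are $\hat\lambda_\alpha$, $\hat\zeta_\alpha$ and $\hat\Sigma_\alpha$. A set of ordinals has a \emph{gap} if it is not an interval.

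In \cite{CRS}, an ordinal $\gamma$ is instead coded by a well-founded extensional relation on $\alpha$ whose collapse sends $0$ to $\gamma$. The predecessors of $0$ then give a code in our sense. Conversely, given $w$, append a copy of $\alpha$ to it, move the result onto $\alpha$ by the increasing enumeration of its field, exchange $0$ with the first appended point, and take the strict order. Both translations are computable, so by Lemma~\ref{search}(1) the choice of coding does not matter.

We use the following routine programming freely. A quantifier over $\alpha$ is evaluated by a scan of the tape. By repeatedly deleting least elements, a machine decides whether $w$ is a code and carries out recursions along $w$. In particular, it can compute $\min(|w|,\alpha)$ and the points of $w$ of each rank below $\alpha$, and it can run a program for $|w|$ steps. It can form the product of two codes and the sum of an $\alpha$-sequence of codes. Given $\nu<\alpha$, it can simulate $T_\nu$. Scratch space is cleared before each use.

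Finally, a parameter-free \emph{universal program} $U$ runs all $\hat T_\alpha$-programs with all parameters side by side. In \emph{round} $t$ it holds the table of their configurations at time $t$. We store a configuration as a subset of $\alpha$, representing each head position or state number $p$ by the set $\{\iota:\iota<p\}$ on its own track. The configuration at a limit time is then the pointwise inferior limit of the earlier ones, except that a full head track must be emptied. Since $U$ overwrites each entry only with its next value, its own limit rule supplies these inferior limits.

By copying, the table of each round is accidentally writable, and so is each output in it. Hence parameters do not affect accidental writability, and $\hat\Sigma_\alpha=\Sigma_\alpha$. Also, a program can \emph{enumerate} the accidentally writable sets by going through the outputs in each round.

\section{Writable sets and halting times}\label{tools}

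The techniques of this section are known. Searching and summing the outputs of a universal program go back to \cite{HL,W00}, Lemma~\ref{halt} follows \cite{W00}, and the computation of truth in $L$ is in the manner of \cite{K}. Versions for long tapes are stated in \cite[Section~2]{CRS}.

\begin{lem}\label{search}
The following hold for $T_\alpha$, and likewise for $\hat T_\alpha$.
\begin{enumerate}
\item A computable function that is defined on all accidentally writable sets preserves each of the three kinds of writability.
\item Let $R$ be a decidable relation. Some program, on input $x$, returns an accidentally writable $y$ with $R(x,y)$ if there is one, and diverges otherwise. In particular, a decidable property that holds of an accidentally writable set holds of a writable set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Simulate the given run. At each simulated time, evaluate the function on the current output and overwrite the real output, cell by cell, with the result. Then halt if the simulated run has halted. If the simulated output stabilizes, so does the real one.

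(2) Enumerate the accidentally writable sets $y$ and stop at the first with $R(x,y)$.
\end{proof}

The ordinal $\alpha$ is writable, and (1) applies to the operations $\gamma+1$, $\gamma+\gamma$ and $\gamma\cdot\gamma$ on codes. So our suprema exceed $\alpha$, are not attained, and are closed under addition and multiplication. All of them lie in $[\lambda_\alpha,\Sigma_\alpha]$. Moreover, a code can be cut off at a point given as a parameter. So for $\hat T_\alpha$, each of the three sets of ordinals is downward closed. In particular, every ordinal below $\Sigma_\alpha$ is accidentally writable.

\begin{lem}\label{halt}
A $T_\alpha$-program that halts on empty input does so before time $\lambda_\alpha$.
\end{lem}

\begin{proof}
Put $s=\hat\zeta_\alpha$ and $t=\Sigma_\alpha$. In a sufficiently late round of $U$, every output that ever stabilizes has done so. The sum of all outputs in that round is an accidentally writable code of type at least $s$. Thus $s<t$.

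Let $S_r\subseteq\alpha$ be the configuration of the given program at time $r$, and fix $i<\alpha$. Let $N$ be the program with parameter $i$ that, on input $x$, searches for an accidentally writable code $y$ with $|y|\geq|x|$ and $i\notin S_{|y|}$. There are two cases.
\begin{itemize}
\item $N$ halts on all accidentally writable inputs. By Lemma~\ref{search}(1), we have $i\notin S_r$ for cofinally many $r<s$, and also for cofinally many $r<t$.
\item $N$ diverges on some accidentally writable input. Enumerate the accidentally writable sets, putting each on the output tape and waiting for $N$ to halt on it before proceeding. This eventually writes some $x$ on which $N$ diverges. So $|x|<s$, and $i\in S_r$ for all $r\in[|x|,t)$.
\end{itemize}
Since $i$ was arbitrary,
\begin{equation}\label{loop}
\liminf_{r<s}S_r=\liminf_{r<t}S_r=\bigcap_{s\leq r<t}S_r. \tag{$*$}
\end{equation}
Whenever limit ordinals $s<t$ satisfy \eqref{loop}, the run repeats the segment $[s,t)$ forever. Indeed, $S_t=S_s$, and after a limit number of repetitions the inferior limit is the intersection in \eqref{loop}, so the configuration is again $S_s$.

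Hence the halting configuration occurs before $\Sigma_\alpha$. The decidable property ``the program halts within $|w|$ steps'' therefore holds of an accidentally writable code $w$, and so of a writable one.
\end{proof}

\begin{lem}\label{L}
Let $x\subseteq\alpha\times\alpha$.
\begin{enumerate}
\item If $x$ is writable, then $x\in L_{\lambda_\alpha}$.
\item If $x\in L_{\Sigma_\alpha}$, then $x$ is accidentally writable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction on $t$, the run of a program through time $t$ belongs to $L_{\alpha+\omega\cdot(t+1)}$. A successor step takes finitely many further levels. At a limit $t$, the union of the shorter runs is definable over $L_{\alpha+\omega\cdot t}$, since being a run is $\Delta_0$ in $\alpha$, and the limit configuration is defined from this union. The same induction applies to the enumeration of $\alpha\times\alpha$ in the G\"odel order, which has length $\alpha$. By Lemma~\ref{halt} and the closure of $\lambda_\alpha$ under addition and multiplication, $L_{\lambda_\alpha}$ contains both this enumeration and the run that writes $x$. So it contains $x$.

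(2) Take an accidentally writable code $w$ with $x\in L_\gamma$, where $\gamma=|w|$, and represent the ordinals below $\gamma$ by the points of $w$. A \emph{name of level} $\rho<\gamma$ is a pair $(\rho,\varphi)$, where $\varphi(v)$ is an $\in$-formula whose constants are names of lower levels. It denotes $\{v\in L_\rho: L_\rho\models\varphi(v)\}$. Names are finite strings over $\alpha$, and those of level below $\beta$ denote exactly the elements of $L_\beta$.

We compute the table of true sentences of $L_\beta$ with these constants, by recursion on $\beta\leq\gamma$ and then on the number of logical symbols. Connectives are immediate, and quantifiers are scans. For an atomic sentence about $a$ and $b$, let $\rho<\beta$ be the larger of their levels. Each name of level at most $\rho$ denotes a subset of $L_\rho$, whose members can be read from the table for $L_\rho$. So we decide $a=b$ by comparing members, and $a\in b$ by comparing $a$ in the same way with each member of $b$. Every entry is written only once, so the tables survive limit stages.

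From the table for $L_\gamma$, find the names of the ordinals $\iota<\min(\alpha,\gamma)$ by recursion on $\iota$. Then, given a name of $x$ as a parameter, read off the pairs that belong to $x$. This procedure halts for every code $w$ (return $\emptyset$ if the parameter is not a name). So $x$ is accidentally writable by Lemma~\ref{search}(1).
\end{proof}

\section{Local cardinals, reachability and parameters}

\subsection{Local cardinals}\label{local}

The following is Welch's condition from \cite{W20}, phrased with surjections.

\begin{defi}
A tape length $\alpha$ is \emph{collapsible} if some surjection $\omega\to\alpha$ is $T_\alpha$-accidentally writable. Let $\delta$ be the least tape length that is not collapsible.
\end{defi}

Clearly $\omega$ is collapsible and $\omega_1$ is not, so $\delta$ exists and $\delta>\omega$. By Lemma~\ref{search}(2), a collapsible $\alpha$ even has a writable surjection $\omega\to\alpha$.

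\begin{prop}\label{countable}
Let $\lambda_\alpha\leq\gamma\leq\Sigma_\alpha$. Then $\alpha$ is collapsible if and only if it is countable in $L_\gamma$.
\end{prop}

\begin{proof}
By Lemma~\ref{L}, a writable surjection $\omega\to\alpha$ lies in $L_\gamma$, and a surjection $\omega\to\alpha$ in $L_\gamma$ is accidentally writable.
\end{proof}

As in \cite[Section~3.1]{CRS}, regularity comes from the usual proof that $\omega_1$ is regular, with a search in place of the axiom of choice.

\begin{prop}\label{regular}
No cofinal function $f\colon\xi\to\delta$ with $\xi<\delta$ is $T_\delta$-accidentally writable. Hence $\delta$ is regular in $L_{\Sigma_\delta}$.
\end{prop}

\begin{proof}
Consider the $T_\delta$-program that, on input $\beta$ with $0<\beta<\delta$, searches for an accidentally writable surjection $g_\beta\colon\omega\to\beta$. We show by induction on $\beta$ that it halts. It suffices to write some surjection with parameters, which is trivial for finite $\beta$. If $\beta$ is a tape length, then it is collapsible, and we simulate $T_\beta$. Otherwise $\beta\leq\mu\cdot\nu$ for some $\mu,\nu<\beta$, and the ordinals $\mu\cdot g_\nu(m)+g_\mu(n)$ for $m,n<\omega$ cover $\beta$.

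If a function $f$ as in the statement were accidentally writable, we could take it to be writable by Lemma~\ref{search}(2). Then
\[
(m,n)\longmapsto g_{f(g_\xi(m))+1}(n)
\]
would be a writable surjection $\omega\times\omega\to\delta$, and $\delta$ would be collapsible. The last claim follows from Lemma~\ref{L}(2).
\end{proof}

\subsection{Reachable cells and writability strength}

\begin{prop}\label{fail}
If $\alpha$ is collapsible, then all variants of \ref{a}--\ref{e} fail.
\end{prop}

\begin{proof}
Let $f\colon\omega\to\alpha$ be a writable surjection. For each $n$, some program writes $f$ on a work tape and then moves to cell $f(n)$. So every cell is reachable, and \ref{a} fails. In the same way a program can mark any parameters by itself. Hence $T_\alpha$ and $\hat T_\alpha$ have the same writable sets and the same eventually writable sets, and \ref{d} and \ref{e} fail. Since $\hat T_\alpha$ has no gaps and can simulate every shorter tape, \ref{b} and \ref{c} fail too.
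\end{proof}

\begin{prop}\label{gaps}
If $\alpha$ is not collapsible, then all variants of \ref{a} and \ref{b} hold.
\end{prop}

\begin{proof}
Let $P_0,P_1,\dots$ be the parameter-free programs. Take a round of $U$ so late that every output and every head position that ever stabilizes has done so. In this round, let $h(e)$ be the position of the output head of $P_e$. Let $k(e)$ be the ordinal coded by its output if this is below $\alpha$, and $0$ otherwise.

The functions $h,k\colon\omega\to\alpha$ are computable from the table of this round. So they are accidentally writable, and neither is onto. A cell outside the range of $h$ is not eventually reachable, and hence not reachable. An ordinal below $\alpha$ outside the range of $k$ is not eventually writable, and hence not writable. Since $0$ and $\alpha$ are writable, this gives both gaps.
\end{proof}

\begin{prop}\label{strength}
If $\alpha$ is not collapsible, then \ref{c} holds. For $\alpha=\delta$, it holds with $\mu=\omega$.
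\end{prop}

\begin{proof}
By Proposition~\ref{gaps}, there is a least unreachable cell $\theta$. It is infinite. It is also multiplicatively closed: if $\theta\leq\beta\cdot\gamma$ with $\beta,\gamma<\theta$, then division gives $\theta=\beta\cdot\kappa+\rho$ with $\kappa,\rho<\theta$, and we could reach $\theta$ from $\beta$, $\kappa$ and $\rho$.

Now $T_\theta$ writes the set $\theta$ by filling its output tape with ones. If $T_\alpha$ could write this set, it could go on to halt at the first zero, which is cell $\theta$. So \ref{c} holds with $\mu=\nu=\theta$.

If $\alpha=\delta$, then $\theta$ is collapsible. So $T_\theta$ writes a surjection $\omega\to\theta$, and from it a code for $\theta$ that is a subset of $\omega$. If $T_\delta$ could write this code, it could reach $\theta$ by computing the order type.
\end{proof}

\subsection{The effect of parameters}\label{parameters}

The next proof uses a transfinite form of the \emph{latest appearance record} from automata theory \cite{GH}. For halting programs, it reduces to the familiar idea that knowing how many programs halt tells us when to stop waiting. Compare the treatment of the order type of the clockable ordinals in \cite[Section~3]{HL}.

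\begin{prop}\label{list}
If $\alpha$ is not collapsible, then $\lambda_\alpha<\hat\lambda_\alpha$ and $\zeta_\alpha<\hat\zeta_\alpha$.
\end{prop}

\begin{proof}
Run the parameter-free programs $P_0,P_1,\dots$ side by side. For the first inequality, call $e$ \emph{active} at time $s$ if $P_e$ has not halted by time $s$. For the second, call $e$ active at $s$ if the outputs of $P_e$ at times $s$ and $s+1$ differ. Let $E$ be the set of those $e$ whose times of activity are bounded. In the first case $E$ consists of the programs that halt. In the second case, by the limit rule, it consists of those whose output stabilizes. Put
\[
c_t(e)=\sup\{s+1: s<t\text{ and $e$ is active at }s\},
\]
and let $<_t$ be the well-order of $\omega$ that compares the pairs $(c_t(e),e)$ lexicographically.

\emph{The simulation can keep track of $<_t$.} Keep a bit for each pair $(d,e)$, initially $0$. At each step, set it to $0$ if $d$ is active, set it to $1$ if $e$ is active and $d$ is not, and otherwise leave it alone. By induction, in round $t$ the bit is $1$ exactly if $c_t(d)<c_t(e)$. This is clear at successors. At a limit $t$, if $d$ is active cofinally often below $t$, then the bit is $0$ and $c_t(d)=t\geq c_t(e)$. If only $e$ is, then the bit is $1$ and $c_t(d)<t=c_t(e)$. If neither is, then the bit and both values are eventually constant below $t$.

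In particular, each $<_t$ is accidentally writable. Its order type is therefore less than $\alpha$, since otherwise its rank function would yield an accidentally writable surjection $\omega\to\alpha$.

\emph{Eventually $E$ is a fixed initial segment of $<_t$.} Choose $t_0$ such that no member of $E$ is active at or after $t_0$. Choose $t_1>t_0$ such that every $e\notin E$ is active at some time in $[t_0,t_1)$. For $t\geq t_1$, $d\in E$ and $e\notin E$, we have
\[
c_t(d)=c_{t_0}(d)\leq t_0<c_t(e).
\]
So $E$ is an initial segment of $<_t$, and its order does not depend on $t\geq t_1$. Let $\eta$ be its order type. Then $\eta<\alpha$, so we may use $\eta$ as a parameter.

For the first inequality, note that the programs that have halted by time $t$, ordered by $<_t$, form an initial segment of $E$ in its final order. Wait until this segment has type $\eta$, at which point it is all of $E$. Then write the sum of the outputs of these programs and halt. The result is a $\hat T_\alpha$-writable code of type at least $\lambda_\alpha$.

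For the second inequality, in each round $t$ overwrite the output with the sum of the current outputs of those $P_e$ for which $e$ has rank less than $\eta$ in $<_t$. From round $t_1$ on, this is the sum of the final outputs of the programs in $E$. It is thus a $\hat T_\alpha$-eventually writable code of type at least $\zeta_\alpha$.

Since the suprema $\hat\lambda_\alpha$ and $\hat\zeta_\alpha$ are not attained, both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{fail}--\ref{list}, each variant of \ref{a}--\ref{e} holds exactly if $\alpha$ is not collapsible. By Proposition~\ref{countable}, the same is true of \ref{f} and its variants in \ref{i}. So all of these first hold at $\delta$.

If $\omega<\alpha<\delta$, then $\alpha$ is countable in each of the levels of $L$ concerned, so it is neither regular nor a cardinal there. By Proposition~\ref{regular}, $\delta$ is regular, and hence a cardinal, in each of the levels concerned. So \ref{g}, \ref{h} and their variants in \ref{i} also first hold at $\delta$.
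\end{proof}

\subsection{A lower bound}\label{lower}

The second result of Carl, Rin and Schlicht \cite[Theorem~1.2]{CRS} can also be proved without elementary substructures.

\begin{thm}
For every tape length $\xi<\delta$, we have $\Sigma_\xi<\delta$.
\end{thm}

\begin{proof}
Take a $T_\xi$-program that puts each $T_\xi$-accidentally writable set on its output tape in turn, and let $S_r\subseteq\xi$ be its configuration at time $r$. The sequence $\langle S_r:r<\delta\rangle$ is $\hat T_\delta$-writable. By Proposition~\ref{regular}, any function from an ordinal below $\delta$ into $\delta$ that $\hat T_\delta$ can compute from this sequence is bounded. We use this repeatedly.

Let $B=\liminf_{r<\delta}S_r$. Bounding the times at which the bits in $B$ stabilize below $\delta$, we get $r_0<\delta$ with $B\subseteq S_r$ for all $r\in[r_0,\delta)$. For each such $r$, bound the first times after $r$ at which the bits in $\xi\setminus B$ are $0$. This gives a least $r'\in(r,\delta)$ with $\bigcap_{r\leq q<r'}S_q=B$. Iterating $r\mapsto r'$ from $r_0$ for $\omega$ steps gives a limit $s<\delta$, and iterating again from $s$ gives a limit $t<\delta$. These satisfy \eqref{loop}, so every $T_\xi$-accidentally writable code appears before time $t$.

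Each such code has type less than $\delta$, since otherwise its rank function would yield a $\hat T_\delta$-writable surjection $\xi\to\delta$. The function sending $r<t$ to the ordinal coded by the output at time $r$ is therefore bounded below $\delta$.
\end{proof}

\section{Equivalences at all tape lengths}\label{questions}

The first open question in \cite[Section~4]{CRS} is which conditions of Theorem~\ref{main} are equivalent everywhere. The equivalence of \ref{d}, \ref{e} and \ref{f} is proved in \cite[Section~3.4]{CRS}, and reachability at primitive recursively closed lengths is treated in \cite{W20}. The proof above shows that \ref{a}--\ref{f}, with all their variants, are equivalent at every tape length.

For tape lengths $\alpha>\omega$, the remaining conditions form exactly two further classes. Being a surjection onto $\alpha$, or a cofinal map into $\alpha$, from a smaller ordinal is a decidable property. By Lemmas~\ref{search}(2) and~\ref{L}, if $L_{\Sigma_\alpha}$ contains such a map, then so does $L_{\lambda_\alpha}$. Hence each of \ref{g} and \ref{h} is equivalent to its variants in \ref{i}.

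Clearly \ref{g} implies \ref{h}, and \ref{h} implies \ref{f}. Neither implication reverses. The ordinal $\alpha=\aleph_\omega^L$ satisfies \ref{h} but not \ref{g}, since $\langle\aleph_n^L:n<\omega\rangle$ is definable over $L_\alpha$. The ordinal power $\alpha=(\omega_1)^\omega$ satisfies \ref{f} but not \ref{h}. Indeed, with parameter $\omega_1$ a machine can order the finite strings over $\omega_1$ by length and then lexicographically. This order has type $\alpha$, so its rank function yields an accidentally writable surjection $\omega_1\to\alpha$.

\end{document}
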